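\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hev}{h_{\mathrm{even}}}
\newcommand{\hodd}{h_{\mathrm{odd}}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\modulus}{mod}

\title[Herman Rings of Anti-Rational Maps]{Counting Herman Rings: the Fatou--Shishikura Problem for Anti-Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{anti-rational map} is the complex conjugate of a rational map. We determine the largest number of cycles of Herman rings of an anti-rational map of degree $d$. For $d\geq 3$ it is $2d-4$, exactly twice Shishikura's sharp bound for rational maps, and for $d=2$ it is $1$. We also prove a Fatou--Shishikura inequality for these maps, in which a cycle of rings counts twice if its period is even, but only once if its period is odd. The upper bounds combine quasiconformal surgery with an analysis of innermost rings. The extremal maps are obtained by nesting singular perturbations at a single point.
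\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the dynamics of anti-rational maps, i.e.\ of maps $f:\Chat\to\Chat$ for which $\bar f$ is a rational map of some degree $d\geq 2$. Such a map has $2d-2$ critical points, counted with multiplicity. Its second iterate is a rational map of degree $d^2$, and the Fatou and Julia sets of $f$ are by definition those of $f^{\circ 2}$. The multiplier of a cycle is taken with respect to the first holomorphic return map.

\begin{definition}
A \emph{Herman ring} of $f$ is a Herman ring of $f^{\circ 2}$. Periods and cycles of rings always refer to $f$. We write $\hev$ and $\hodd$ for the numbers of cycles of Herman rings of even and of odd period.
\end{definition}

For rational maps, the first examples of rings are due to Herman \cite{He}, and the finiteness of their number follows from Sullivan's deformation theory \cite{MS}. The counting problem was solved by Shishikura \cite{Sh1}. He showed that the number of non-repelling cycles plus twice the number of cycles of rings is at most $2d-2$, that there are at most $d-2$ cycles of rings, and that these bounds are attained. In particular, quadratic rational maps have no Herman rings. Epstein \cite{Ep} refined the count of non-repelling cycles by replacing critical points with infinite critical tails, and McQuillan \cite{McQ} gave inequalities of this kind that allow for rings.

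The count of \emph{attracting} cycles carries over to anti-rational maps without change, and it is the source of sharp bounds in gravitational lensing \cite{KN} and for quadrature domains \cite{LM}. For rings the situation is different. Examples arise from rational maps that commute with an antiholomorphic involution, such as those in \cite{He,BBM}. But Shishikura's theorem, applied to $f^{\circ 2}$, only gives $2\hev+\hodd\leq d^2-2$, and a dimension count in the manner of Sullivan gives $4d-4$. To our knowledge, the maximal number of cycles was not known in any degree. The purpose of this paper is to determine it.

\begin{theorem}[Maximal Number of Herman Rings]\label{ThmMain}
An anti-rational map of degree $d\geq 3$ has at most $2d-4$ cycles of Herman rings, and for every $d\geq 3$ there is a map with $2d-4$ cycles, all of odd period. A quadratic anti-rational map has at most one Herman ring, and this bound is attained as well.
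\end{theorem}

So the holomorphic bound $d-2$ fails in every degree. The reason is that the first return map of a ring of odd period interchanges its two boundary components, so that one critical orbit can serve both. This is reflected in the next theorem, which is proved in Sections~\ref{SecSides} and~\ref{SecInner}.

\begin{theorem}[Fatou--Shishikura Inequality]\label{ThmFS}
Let $f$ be an anti-rational map of degree $d\geq 2$. Let $n$ be the total number of its attracting cycles (superattracting ones included), irrationally indifferent cycles, and cycles of parabolic Fatou components. Then
\[
n+2\hev+\hodd\leq 2d-2\qquad\text{and}\qquad 2\hev+\hodd\leq 2d-3 .
\]
If $d\geq 3$ and $\hev=0$, then the second inequality is strict.
\end{theorem}

By Theorem~\ref{ThmMain}, the coefficient of $\hodd$ cannot be replaced by any larger constant. We do not classify the triples $(n,\hev,\hodd)$ that occur.

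In Section~\ref{SecSides}, we cut the sphere along the rings and show that every cycle of sides of rings needs its own critical point. The cutting and filling go back to Shishikura \cite{Sh1} and McMullen \cite{McM}, and the count rests on Epstein's theorem. Odd periods are handled by counting the critical orbits of the holomorphic second iterate, as is done for parabolic cycles of antiholomorphic polynomials in \cite[\S 2]{MNS}. In Section~\ref{SecInner}, we show that an innermost ring forces one more critical point, and that $2d-3$ cycles of odd period would produce annuli of unbounded modulus separating two fixed rings.

The extremal maps are constructed in Sections~\ref{SecInv} and~\ref{SecMany}. We first show that a return map close to $z\mapsto e^{i\vartheta}/\bar z$ has a ring as soon as one \emph{real} condition holds. We then produce $2d-4$ such return maps at widely separated scales. The construction is in the spirit of Shishikura's trees \cite{Sh2} and Kiwi's rescaling limits \cite{Ki}, but it uses neither theory.

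\section{Sides of Rings and Critical Orbits}\label{SecSides}
We start with a holomorphic statement. Two infinite critical orbits of a rational map $g$ have the same \emph{tail} if they intersect. By a \emph{linearizable basin} we mean the full basin of an attracting cycle with non-zero multiplier, or the full basin of a cycle of parabolic petals. We will use the following form of \cite[Theorem 1]{Ep}.

\begin{theorem}[Epstein]\label{ThmEpstein}
For a rational map of degree at least $2$, the number of irrationally indifferent cycles plus the number of linearizable basins is at most the number of infinite critical tails.
\end{theorem}

We also use the basic principle of quasiconformal surgery \cite[Lemma 1]{Sh1}: a quasiregular self-map of the sphere that preserves a bounded Beltrami form is quasiconformally conjugate to a rational map. Such a form exists, for instance, if each orbit visits the set where the map is not holomorphic a uniformly bounded number of times. Being superattracting, attracting, repelling or parabolic is invariant under topological conjugacy, and hence so is being irrationally indifferent.

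\begin{lemma}[Tails in Basins Do Not Count]\label{LemTails}
For a rational map $g$ of degree at least $2$, the number of irrationally indifferent cycles is at most the number of infinite critical tails outside the linearizable basins.
\end{lemma}

Stronger statements can be found in \cite{McQ}; we include a short proof.

\begin{proof}
If each linearizable basin contains at most one tail, this is Theorem~\ref{ThmEpstein}. So it suffices to merge two tails in a basin $\mathcal B$ without affecting anything else.

Let $y_1$ be a point through which all critical orbits with the first tail pass at a positive time, and let $y_2$ be a point on the second tail. Remove from $\mathcal B$ the grand orbit of the attracting cycle, if there is one. The space of grand orbits of what remains is a torus or a cylinder $\mathcal T$; let $\pi$ be the projection. Arcs in $\mathcal T$ can be lifted: lift them to a linearizing neighborhood or a petal, and pull back by an iterate of $g$.

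Join $\pi(y_1)$ to $\pi(y_2)$ by a simple arc, and lift it to an arc $I$ from $y_1$ to some point $w$. There is a unique integer $j$, the \emph{lag} of $w$, with $g^{\circ N}(w)=g^{\circ (N-j)}(y_2)$ for large $N$. Drag the endpoint $\pi(y_2)$ around a closed curve in $\mathcal T$ that lifts to a path from a point to its first return, by an isotopy fixing $\pi(y_1)$. This keeps the arc simple, and, for the appropriate direction, it increases the lag. The lags of the points on critical orbits with the second tail are bounded above. So we can arrange that $w$ is on no critical orbit. After a small perturbation, the arc also avoids the projections of all other tails. Then $I$ meets the critical orbits only in $y_1$.

As $\pi$ is injective on $I$, we have $g^{\circ k}(I)\cap I=\emptyset$ for $k\geq 1$. The iterates converge to a cycle uniformly near $I$. Hence a thin closed disk $B\subset\mathcal B$ around $I$ is also disjoint from its forward images, and it meets the critical orbits only in $y_1$. Let $\varphi$ be a diffeomorphism supported in $B$ with $\varphi(y_1)=w$. Each orbit of $\varphi\circ g$ visits $B$ at most once, so $\varphi\circ g$ is conjugate to a rational map. This map has the same cycles as $g$, with the same types. The critical orbits through $y_1$ now join the second tail, and all other critical orbits are unchanged.
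\end{proof}

From now on, $f$ is an anti-rational map of degree $d\geq 2$. It has finitely many rings and non-repelling cycles, since $f^{\circ 2}$ does. A cycle of odd period has a non-negative real multiplier, so irrationally indifferent cycles have even period.

Identify each ring with a round annulus $\A_r:=\{1/r<|\zeta|<r\}$. The map $f$ sends each ring bijectively onto a ring, so in these coordinates it has the form $\lambda\bar\zeta$ or $\lambda/\bar\zeta$ with $|\lambda|=1$. The first return map of a ring of even period is an irrational rotation. For a ring of odd period it is $\lambda/\bar\zeta$, because $\lambda\bar\zeta$ is an involution.

Choose $r'>1$ close to $1$ so that, in every ring, the circles $|\zeta|=r'$ and $|\zeta|=1/r'$ avoid the critical orbits. Let $X$ be the union of the closed annuli between these circles, and put $X_k:=f^{-k}(X)$. Then $f:X\to X$ is a homeomorphism, every component of $X_k$ is a component of $X_{k+1}$, and $\partial X_k$ is a finite union of disjoint analytic Jordan curves.

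\begin{definition}[Sides and Objects]
A \emph{side} is a boundary curve of $X$. An \emph{object} is a side or an irrationally indifferent periodic point. For an object $o$, we denote by $S_k(o)$ the component of $\Chat\setminus X_k$ whose closure contains $o$, and we put $S_\infty(o):=\bigcap_k S_k(o)$.
\end{definition}

A cycle of rings of even period gives two cycles of sides. A cycle of odd period $p$ gives a single cycle of sides, of length $2p$. Thus there are $2\hev+\hodd$ cycles of sides, and \emph{every object has even period}.

The maps $f:S_{k+1}(o)\to S_k(f(o))$ are proper. Each $S_k(o)$ meets the Julia set: it contains a boundary component of the ring, the boundary of the Siegel disk, or the Cremer point. Call objects $o$ and $o'$ \emph{equivalent} if $S_k(o)=S_k(o')$ for all $k$. The map $f$ permutes the equivalence classes $v$. The sets $S_\infty(v)$ are pairwise disjoint, and $f(S_\infty(v))\subset S_\infty(f(v))$.

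\begin{theorem}[Objects Need Critical Points]\label{ThmObjects}
Suppose that a cycle of classes $v,f(v),\dots,f^{\circ(p-1)}(v)$ contains $t$ cycles of objects. Then $\bigcup_j S_\infty(f^{\circ j}(v))$ contains at least $t$ distinct critical points of $f$ that have infinite orbits and lie in no linearizable basin of $f^{\circ 2}$.
\end{theorem}

\begin{proof}
Let $q=p$ if $p$ is even, and $q=2p$ otherwise. Put $F:=f^{\circ q}$ and $S^m:=S_{mq}(v)$. Then $F:S^{m+1}\to S^m$ is proper and holomorphic. We will extend it to a rational map and apply Lemma~\ref{LemTails}.

\emph{Step 1: the choice of $m$.} The components of $\Chat\setminus S^m$ are disjoint closed Jordan disks. We call them \emph{holes} and denote their set by $\mathcal H_m$. Each $H\in\mathcal H_m$ lies in a hole $\iota H\in\mathcal H_{m+1}$, and either $H=\iota H$ or $H\subset\inter\iota H$. For $H\in\mathcal H_{m+1}$, let $F_*H\in\mathcal H_m$ be the hole bounded by $F(\partial H)$. The holes bounded by the sides in $v$ belong to every $\mathcal H_m$ and are permuted by $F_*$. We call them \emph{rotation holes}.

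The degree of $F:S^{m+1}\to S^m$ is non-increasing in $m$, hence constant for $m\geq m_0$. For such $m$ we have $S^{m+1}\cap F^{-1}(S^{m+1})=S^{m+2}$, and we claim that
\begin{equation}\label{EqCommute}
F_*\iota H=\iota F_*H\qquad\text{for } H\in\mathcal H_{m+1}.
\end{equation}
This is clear if $\iota H=H$. Otherwise $S^{m+1}\cap\inter\iota H$ is connected, and its image is disjoint from $S^{m+1}$. The image therefore lies in a single hole of $S^{m+1}$. This hole contains both $F(\partial\iota H)$ and $F(\partial H)$, which proves \eqref{EqCommute}.

If $y$ is a critical value of $F$ outside $S_\infty(v)$, then for large $m$ it lies in a hole $H_m(y)\in\mathcal H_m$. Call $y$ \emph{captured} if $F_*^kH_{m+k}(y)$ is a rotation hole for some $m\geq m_0$ and $k\geq 0$. By \eqref{EqCommute}, this then holds for all larger $m$, with the same $k$. For $0\leq j\leq k$, the holes $F_*^jH_{m+k}(y)$ increase with $m$, and their boundaries belong to the finite set of curves in $F^{-(k-j)}(\partial X)$. So they are eventually independent of $m$. We can therefore fix $m\geq m_0$ with the following properties.
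\begin{enumerate}
\item[(a)] Every side contained in $\partial S^m$ or $\partial S^{m+1}$ belongs to $v$.
\item[(b)] Every critical point of $F$ in $S^{m+1}$ lies in $S_\infty(v)$.
\item[(c)] If $y$ is captured, then the holes $H_m(y),F_*H_m(y),\dots$ belong to $\mathcal H_m\cap\mathcal H_{m+1}$ and end with a rotation hole.
\end{enumerate}

\emph{Step 2: filling the holes.} Consider the self-map $\tau:=\iota F_*$ of the finite set $\mathcal H_{m+1}$. We extend $F|_{S^{m+1}}$ to a quasiregular map $\hat F$ of the sphere which sends each $H\in\mathcal H_{m+1}$ properly onto $F_*H$.

On the rotation holes, extend the coordinates of the rings from the sides to diffeomorphisms onto the closed unit disk. Let $\hat F$ act by rotations in these coordinates, and call the points with coordinate $0$ the \emph{centers}. Inductively, if $H$ is not a rotation hole and $F_*H$ is a hole of $S^{m+1}$ with a center, choose $\hat F|_H$ so that this center has a single preimage, with no critical point elsewhere. This preimage is the center of $H$.

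Next, let $H_1,\dots,H_r$ be a cycle of $\tau$ that does not consist of rotation holes. If $F_*H_j=H_{j+1}$ for all $j$ (mod $r$), then the curves $\partial H_j$ would be periodic, hence sides, contrary to (a). So we may assume that $F_*H_r\subset\inter H_1$. Choose closed analytic disks $B_j\subset\inter H_j$ with $F_*H_r\subset\inter B_1$ and $B_j\subset\inter F_*H_{j-1}$ for $2\leq j\leq r$, and choose points $b_j\in\inter B_j$. Let $\hat F$ map $B_j$ holomorphically onto a small disk in $\inter(B_{j+1}\cap F_*H_j)\setminus\{b_{j+1}\}$, with the degree of $F|_{\partial H_j}$ and with no critical point other than $b_j$. Extend it by a quasiregular covering on $H_j\setminus B_j$. Every orbit in these holes enters $B_1$ within $r$ steps and then stays in $\bigcup B_j$. By the Schwarz lemma, it converges to an attracting cycle, whose multiplier is non-zero.

On the remaining holes, take any quasiregular extension. An orbit that enters a hole $H$ continues in $\tau H,\tau^2H,\dots$. Hence, outside the rotation holes, orbits visit the non-holomorphic part of $\hat F$ a bounded number of times. The rotation holes carry an invariant conformal structure. So $\hat F$ is quasiconformally conjugate to a rational map $g$.

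Suppose that a hole $H$ contains a critical point of $\hat F$. Then $F|_{\partial H}$ has degree at least $2$, so $F_*H=H_m(y)$ for a critical value $y$ of $F$. By \eqref{EqCommute}, $\tau^{l+1}H=F_*^lH_{m+1+l}(y)$ for all $l\geq 0$. If one of these is a rotation hole, then $y$ is captured. By (c), the critical point is then a center, and it has a finite orbit. Otherwise, it is attracted to one of the cycles just constructed. In neither case does it give a tail outside the linearizable basins of $g$.

\emph{Step 3: counting.} Each object in $v$ gives an irrationally indifferent periodic point of $g$: a side is represented by the center of its hole. The length of a cycle of objects is a multiple of $p$ and is even, so it is a multiple of $q$. Hence such a cycle meets $v$ in exactly $q/p$ cycles of $F$, and $g$ has at least $tq/p$ irrationally indifferent cycles.

The degree of $g$ is at least $2$. This is clear if there are no holes. If there are holes and $g$ had degree $1$, then $g$ would be an irrational rotation. It would have no attracting cycle, so every hole would eventually map into a rotation hole. By injectivity, all holes would be rotation holes. Then $F(S^{m+1})=S^{m+1}$, and by Montel's theorem $S^{m+1}$ would be disjoint from the Julia set, which it is not.

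By Lemma~\ref{LemTails}, $g$ has at least $tq/p$ tails outside its linearizable basins. By Step 2 and (b), they come from critical points $x\in S_\infty(v)$ of $F$, whose orbits stay in $S^{m+1}$. For such a point $x$, some $c=f^{\circ j}(x)\in S_\infty(f^{\circ j}(v))$ with $0\leq j<q$ is a critical point of $f$, and $F(x)=f^{\circ(q-j)}(c)$. Since $c$ determines $j$ modulo $p$, each $c$ accounts for at most $q/p$ tails. So at least $t$ points $c$ occur, and they have infinite orbits.

Finally, suppose that such a point $c$ lies in a linearizable basin of $f^{\circ 2}$. Then the $F$-orbit of $x$ converges to a cycle in $\overline{S^{m+1}}$. This cycle is not in $X_{(m+1)q}$, so $\hat F=F$ near it. Thus the tail of $x$ would lie in a linearizable basin of $g$, a contradiction.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{ThmFS}]
Theorem~\ref{ThmObjects} assigns distinct critical points to the $2\hev+\hodd$ cycles of sides and to the irrationally indifferent cycles. These critical points have infinite orbits and avoid the linearizable basins. Each superattracting cycle contains a critical point, which has a finite orbit. Each of the other cycles of attracting or parabolic components contains a critical point of $f^{\circ 2}$, and hence one of $f$. All these critical points are distinct.
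\end{proof}

\section{Innermost Sides}\label{SecInner}
In this section, we assume that $f$ has a Herman ring, and we put $s:=2\hev+\hodd$. By Theorem~\ref{ThmObjects}, we can assign distinct critical points $c_\sigma$ to the $s$ cycles of sides $\sigma$ in such a way that, for some $o\in\sigma$,
\begin{equation}\label{EqMarked}
f^{\circ k}(c_\sigma)\in S_0(f^{\circ k}(o))\qquad\text{for all } k\geq 0 .
\end{equation}
We call these critical points \emph{marked}. Counting with multiplicity, there remain $2d-2-s$ \emph{spare} critical points.

\begin{definition}[Innermost Sides and Folds]
A side $o$ is \emph{innermost} if $S_0(o)$ is a disk. It is a \emph{fold} if $f(o)$ is innermost and $S_1(o)$ is not a disk.
\end{definition}

Innermost sides exist, since $X$ has finitely many components. The disk $S_0(o)$ of an innermost side has no other side on its boundary. So by \eqref{EqMarked}, the only marked point whose orbit can enter it is the one assigned to the cycle of $o$.

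\begin{lemma}[Folds Need Spare Critical Points]\label{LemFold}
There is at least one fold. For every fold $o$, the domain $S_1(o)$ contains a spare critical point. If it contains only one, then it contains the marked point of the cycle of $o$ as well, and it is an annulus on which $f$ has degree $2$.
\end{lemma}

\begin{proof}
Suppose that $f(o)$ is innermost and $o$ is not a fold. Then $S_1(o)$ is a disk bounded by $o$, so it equals $S_0(o)$, and $o$ is innermost. If there were no fold, we could repeat this argument backwards along a cycle of sides, and find a cycle of disks $S_0(o)$ permuted by $f$. These disks would lie in the Fatou set, but each of them meets the Julia set.

Now let $o$ be a fold. Suppose that $S_1(o)$ has $b\geq 2$ boundary curves and maps to the disk $S_0(f(o))$ with degree $e\geq b$. By the Riemann--Hurwitz formula, it contains $e+b-2\geq 2$ critical points, with equality only if $e=b=2$. At most one of them is marked.
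\end{proof}

In particular, $s\leq 2d-3$. Distinct folds have disjoint domains $S_1(o)$, since the images of these domains are disjoint. So if $s=2d-3$, there is exactly one fold.

\begin{lemma}[The Extremal Case]\label{LemExtremal}
Suppose that $s=2d-3$ and that the fold lies in a ring of odd period. Then $f$ has only one ring, and $d=2$.
\end{lemma}

\begin{proof}
Let $o_0$ be the fold, and let $p$ be the period of its ring. Put $o_j:=f^{\circ j}(o_0)$ for $j\in\mathbb Z/2p\mathbb Z$. Then $o_j$ and $o_{j+p}$ bound the same component of $X$.

Assume first that $o_0$ is innermost. None of $o_{-1},\dots,o_{-p}$ is a fold, so all of them are innermost, as in the previous proof. Since $o_0$ and $o_p$ are both innermost, $X$ is connected. Hence $s=1$ and $d=2$.

Now assume that $o_0$ is not innermost; we will derive a contradiction. Put $D:=S_0(o_1)$ and $W:=S_1(o_0)$. By Lemma~\ref{LemFold}, $W$ is an annulus containing the spare critical point and the marked point of the cycle $(o_j)$. Its second boundary curve $o'$ maps to $o_1$ with degree $1$. Let $Z$ be the union of the forward orbits of the other critical points, which are all marked. Then
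\[
f(Z)\subset Z,\qquad Z\cap(X\cup D)=\emptyset,
\]
and all critical values of $f$ lie in $Z\cup D$.

Let $Y$ be the component of $f^{-1}(X)$ that contains $o'$. As $X$ contains no critical value, $Y$ is a closed annulus mapped homeomorphically onto a component of $X$. Its second boundary curve $o''$ maps to $o_{p+1}$. Since $f$ is injective on $X$ and $f(o')=f(o_0)$, the annulus $Y$ is disjoint from $X$.

Call an open annulus $B$ \emph{clean at $o_j$} if $B\subset S_0(o_j)\setminus Z$ and $o_j$ is one of its two boundary components. For instance, $W$ is clean at $o_0$. If $B$ is clean at $o_j$ and $j\neq 1$, then $B$ is disjoint from $D$, so it contains no critical value. In this case, the component of $f^{-1}(B)$ adjacent to $o_{j-1}$ covers $B$, with degree $1$ because $f$ is injective near $o_{j-1}$. It is therefore an annulus of the same modulus, and it is clean at $o_{j-1}$.

Let $B$ be clean at $o_0=o_{2p}$. Pulling back $p-1$ times, we obtain an annulus of the same modulus that is clean at $o_{p+1}$. It contains no critical value either, so it has a univalent preimage $B'$ adjacent to $o''$. The sets $W$, $Y$ and $B'$ are disjoint, because their images are. Thus $B^+:=W\cup Y\cup B'$ is an annulus. It avoids $X$, and it avoids $Z$ because its image does. So $B^+$ is clean at $o_0$, and by the Gr\"otzsch inequality,
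\[
\modulus B^+\geq\modulus W+\modulus B .
\]
By induction, there are clean annuli at $o_0$ of arbitrarily large modulus. But $o_0$ is not innermost, so the disk bounded by $o_0$ that contains $S_0(o_0)$ also contains a component of $X$. Every clean annulus at $o_0$ separates this component from the component of $X$ containing $o_0$. The moduli of such annuli are bounded, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{ThmFS}. It also gives the upper bounds in Theorem~\ref{ThmMain}. Indeed, if $\hev+\hodd\geq 2d-3$, then $\hev=0$ and $s=2d-3$. By Lemma~\ref{LemExtremal}, $d=2$ and there is only one ring.

\section{Approximate Inversions}\label{SecInv}
We now turn to the construction of rings. We need the complex form of Arnold's theorem on perturbations of rotations \cite{Ar,Ri}; see also \cite{GY}. Write $\rho_\alpha(\zeta)=e^{2\pi i\alpha}\zeta$.

\begin{theorem}[Arnold]\label{ThmArnold}
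Let $\alpha$ be Diophantine. To each $\varphi$ in a neighborhood of $\rho_\alpha$ in the space of bounded holomorphic functions on $\A_3$, one can assign a number $\ell(\varphi)\in\C$ and a bounded holomorphic function $h_\varphi$ on $\A_2$ with
\[
e^{\ell(\varphi)}\,\varphi\circ h_\varphi=h_\varphi\circ\rho_\alpha .
\]
Both depend continuously on $\varphi$. For $\varphi=\rho_\alpha$, they are $0$ and the identity.
\end{theorem}

For small real $\vartheta$, comparing the coefficients of $\zeta$ in this equation gives
\begin{equation}\label{EqEll}
\ell(e^{i\vartheta}\rho_\alpha)=-i\vartheta .
\end{equation}
In general, $\ell(\varphi)=0$ is a complex condition. For the square of an approximate inversion, it reduces to a real one.

\begin{lemma}[One Real Condition]\label{LemReal}
Let $\alpha$ be Diophantine, and let $T$ be antiholomorphic on $\A_4$ and sufficiently close to $e^{\pi i\alpha}/\bar\zeta$. If $\ell(T^{\circ 2})$ is real, then it is $0$.
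\end{lemma}

\begin{proof}
Put $\varphi=T^{\circ 2}$, $\ell=\ell(\varphi)$ and $h=h_\varphi$. The map $h$ is $C^1$-close to the identity on $\A_{7/4}$. So $u:=\log|h^{-1}|$ is defined on $\A_{3/2}$, and it increases strictly along rays from the origin. On $\A_{5/4}$ we have $u(e^\ell\varphi)=u$.

Suppose that $\ell>0$. Then $u\circ\varphi<u$ on $\A_{5/4}$. The curve $C:=\{u=0\}$ strictly surrounds $\varphi(C)=e^{-\ell}C$. The map $T$ is univalent on $\A_2$ and interchanges inside and outside. Hence $\varphi(T(C))=T(\varphi(C))$ strictly surrounds $T(C)$, and the maximum of $u$ on $\varphi(T(C))$ exceeds its maximum on $T(C)$. This contradicts $u\circ\varphi<u$. The case $\ell<0$ is symmetric.
\end{proof}

Let $\alpha_j$ be the square root of the $j$-th prime. Given $\eta>0$, put $\Theta_k:=[-\eta,\eta]^k$. A family over $\Theta_k$ will also be regarded as a family over $\Theta_{k+1}$ that does not depend on the last coordinate.

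\begin{definition}[Approximate Inversions]
Let $(f_\theta)_{\theta\in\Theta_k}$ be a continuous family of anti-rational maps of constant degree, and let $j\leq k$. The family has an \emph{$\varepsilon$-inversion of index $j$} if there are an odd integer $N$ and a continuous family of affine automorphisms $\chi_\theta$ of $\C$ with the following properties. The first $N$ iterates of $f_\theta$ are finite on $\chi_\theta(\overline{\A_4})$, and
\[
\left|\chi_\theta^{-1}\circ f_\theta^{\circ N}\circ\chi_\theta(\zeta)-e^{i(\pi\alpha_j+\theta_j)}/\bar\zeta\,\right|<\varepsilon
\qquad\text{for } \zeta\in\overline{\A_4},\ \theta\in\Theta_k .
\]
\end{definition}

\begin{lemma}[From Inversions to Rings]\label{LemRings}
For every $k$, there are $\eta,\varepsilon>0$ with the following property. If a family over $\Theta_k$ has $\varepsilon$-inversions of all indices $1,\dots,k$, then one of its members has at least $k$ cycles of Herman rings of odd period.
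\end{lemma}

\begin{proof}
Let $T_{j,\theta}$ be the rescaled return map of index $j$, and let $N_j$ be its return time. Let $\ell_j$ be the function of Theorem~\ref{ThmArnold} for $\alpha_j$. If $\eta$ and $\varepsilon$ are small, then Lemma~\ref{LemReal} applies to all $T_{j,\theta}$, and $\theta\mapsto\operatorname{Im}\ell_j(T_{j,\theta}^{\circ 2})$ is continuous. By \eqref{EqEll}, this function is close to $-2\theta_j$. So, if $\varepsilon$ is small enough for the given $\eta$, it has opposite signs on the two faces $\theta_j=\pm\eta$. By the Poincar\'e--Miranda theorem, these $k$ functions have a common zero $\theta$. Put $f=f_\theta$.

By Lemma~\ref{LemReal}, each $T_{j,\theta}^{\circ 2}$ is conjugate to $\rho_{\alpha_j}$ on an invariant annulus containing $\A_{3/2}$. In the original coordinate, this annulus lies in a rotation domain $A_j$ of $f^{\circ 2}$. As $T_{j,\theta}$ maps the unit circle into $\A_{3/2}$, we have $f^{\circ N_j}(A_j)=A_j$. So the period of $A_j$ is odd. If $A_j$ were a Siegel disk, then $f^{\circ N_j}$ would be an antiholomorphic automorphism of a disk fixing its center, hence an involution. So $A_j$ is a Herman ring, on which $f^{\circ 2N_j}$ has rotation number $\pm\alpha_j$.

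If $A_i$ and $A_j$ belonged to the same cycle for some $i\neq j$, then one of the numbers $N_j\alpha_i\pm N_i\alpha_j$ would be an integer. This is impossible.
\end{proof}

\section{Maps With Many Rings}\label{SecMany}
Throughout this section, $\eta$ and $\varepsilon$ are fixed positive numbers. All objects depend continuously on $\theta$, all estimates are uniform in $\theta$, and we omit $\theta$ from the notation. We first work with the model maps
\[
R_{G,y}(z):=y+1/\overline{G(z)},
\]
where $G$ is a polynomial of degree $m\geq 2$ and $y\in\C$. The point $\infty$ maps to $y$ with local degree $m$. Each new ring will surround this critical value at a smaller scale than the previous one.

\begin{definition}[Admissible Families]
Let $G$ be a continuous family of polynomials of constant degree $m\geq 2$, let $v,w$ be continuous functions, and let $N$ be an odd integer. Put $R=R_{G,v}$. We call $(G,v,w,N)$ \emph{admissible} if the following conditions hold for all $\theta$.
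\begin{enumerate}
\item[(i)] The points $v,R(v),\dots,R^{\circ N}(v)$ are finite, $R^{\circ N}$ is locally injective at $v$, and $R^{\circ N}(v)=w$ is a simple zero of $G$.
\item[(ii)] The map $y\mapsto R_{G,y}^{\circ N}(y)$ has an invertible real differential at $y=v$.
\end{enumerate}
\end{definition}

Condition (ii) replaces the open mapping principle, which is not available because the dependence on $y$ is only real-analytic.

\begin{lemma}[The First Inversion]\label{LemFirst}
There is an admissible family over $\Theta_1$, with $m=2$ and $N=1$, such that $R_{G,v}$ has an $\varepsilon$-inversion of index $1$.
\end{lemma}

\begin{proof}
Put $\lambda=e^{i(\pi\alpha_1+\theta_1)}$ and $G(z)=z(1-z/w)/\bar\lambda$, where $w>0$ is a large constant. For $y=\xi/w$, we have
\[
\frac{R_{G,y}(y)}{w}=\frac{\xi}{w^2}+\frac{\lambda}{\bar\xi\,(1-\bar\xi/w^2)} .
\]
As $w\to\infty$, this tends to $\lambda/\bar\xi$ in $C^1$ near the unit circle. So the equation $R_{G,y}(y)=w$ has a non-degenerate solution $y=v$ with $wv$ close to $\bar\lambda$, and it depends continuously on $\theta$. The only finite critical point of $R_{G,v}$ is $w/2\neq v$. This proves (i) and (ii). Finally, $R_{G,v}(z)\to\lambda/\bar z$ on $\overline{\A_4}$ as $w\to\infty$.
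\end{proof}

\begin{lemma}[One More Inversion]\label{LemStep}
Let $(G,v,w,N)$ be admissible over $\Theta_j$, and suppose that $R_{G,v}$ has $\varepsilon$-inversions of indices $1,\dots,j$. Let $P$ be a continuous family of polynomials of constant degree $l\geq 1$. Then there is an admissible family $(\tilde G,\tilde v,b,N+2)$ over $\Theta_{j+1}$, with
\[
\tilde G=G\cdot(1-\sigma P),\qquad \sigma=1/P(b),
\]
such that $R_{\tilde G,\tilde v}$ has $\varepsilon$-inversions of indices $1,\dots,j+1$.
\end{lemma}

\begin{proof}
The idea is to add a distant pole $b$, and to move $v$ so that its orbit hits $b$ at time $N+2$, after a near miss at time $N+1$.

For $(z,y,\sigma)$ near $(v,v,0)$, put
\[
U(z,y,\sigma):=1/R^{\circ(N+1)}_{G(1-\sigma P),\,y}(z).
\]
Since $1/R_{G,y}=\bar G/(1+y\bar G)$, this function is real-analytic, and $U(v,v,0)=0$. It is holomorphic in $z$, because $N+1$ is even. By (i), $\kappa:=\partial_zU(v,v,0)\neq 0$. By (i) and (ii), the map $y\mapsto U(y,y,0)$ has an invertible differential at $v$.

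Let $c$ be the leading coefficient of $G$. For a large constant $L>0$, choose a continuous function $b$ on the cube $\Theta_{j+1}$ with
\begin{equation}\label{EqPole}
l\,c\,\kappa\,b^{m+1}=L\,e^{i(\pi\alpha_{j+1}+\theta_{j+1})} .
\end{equation}
Define $\sigma$ and $\tilde G$ as in the statement. All limits below are taken as $L\to\infty$, so that $b\to\infty$ and $\sigma\to 0$. We have $\tilde G(b(1+s))=G(b)E(s)$, where
\[
E(s):=\frac{G(b(1+s))}{G(b)}\left(1-\frac{P(b(1+s))}{P(b)}\right)\longrightarrow(1+s)^m\bigl(1-(1+s)^l\bigr)
\]
locally uniformly. Thus $E(0)=0$, $E'(0)\to-l$, and $E$ is univalent on a fixed disk around $0$. In particular, $b$ is a simple zero of $\tilde G$.

\emph{Admissibility.} For $y$ near $v$, put
\[
s_0(y):=E^{-1}\!\left(\frac{1}{G(b)\,\overline{(b-y)}}\right)=O(|b|^{-m-1}),\qquad u_0(y):=\frac{1}{b\,(1+s_0(y))}.
\]
Then $R_{\tilde G,y}(1/u_0(y))=b$, and $u_0\to 0$ in $C^1$. So the equation
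\[
U(y,y,\sigma)-u_0(y)=0
\]
is a $C^1$-small perturbation of $U(y,y,0)=0$. It has a unique solution $\tilde v$ near $v$. This solution is non-degenerate and continuous in $\theta$, and $\tilde v\to v$.

Put $\tilde R:=R_{\tilde G,\tilde v}$. Then $\tilde R^{\circ(N+1)}(\tilde v)=b(1+s_0(\tilde v))$ and $\tilde R^{\circ(N+2)}(\tilde v)=b$. Condition (i) holds, because $\partial_zU$ and $E'$ do not vanish at the relevant points. For (ii), put $\Psi(u,y):=R_{\tilde G,y}(1/u)$. Then
\[
R^{\circ(N+2)}_{\tilde G,y}(y)=\Psi(U(y,y,\sigma),y)\qquad\text{and}\qquad\Psi(u_0(y),y)=b .
\]
So the differential in (ii) is the composition of $D_u\Psi$ with the differential of $U(y,y,\sigma)-u_0(y)$. Both are invertible.

\emph{Inversions.} We have $\tilde R\to R_{G,v}$ locally uniformly on $\{G\neq 0\}$, so the given $\varepsilon$-inversions persist. For the new one, let $x=L^{-1/2}\zeta$ with $\zeta\in\overline{\A_4}$. Then $|bx|$ is comparable to $|b|^{(1-m)/2}$. As $m\geq 2$, it tends to $0$, and it is much larger than $|b|^{-m-1}$. Hence
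\[
b\,U(\tilde v+x,\tilde v,\sigma)=b\,u_0(\tilde v)+\kappa bx\,(1+o(1))=1+\kappa bx\,(1+o(1)).
\]
In other words, $\tilde R^{\circ(N+1)}(\tilde v+x)=b(1+s)$ with $s=-\kappa bx\,(1+o(1))$. At this point, $\tilde G$ takes the value
\[
G(b)E(s)=l\,c\,\kappa\,b^{m+1}x\,(1+o(1)).
\]
By \eqref{EqPole}, it follows that
\[
L^{1/2}\left(\tilde R^{\circ(N+2)}(\tilde v+L^{-1/2}\zeta)-\tilde v\right)\longrightarrow e^{i(\pi\alpha_{j+1}+\theta_{j+1})}/\bar\zeta .
\]
All intermediate iterates are finite. So for large $L$, this is an $\varepsilon$-inversion of index $j+1$.
\end{proof}

The model maps are far from extremal, since half of their critical points sit at $\infty$. When $G$ is a composition, the next lemma realizes the model inside the third iterate of a map of much smaller degree.

\begin{lemma}[Lowering the Degree]\label{LemEmbed}
Let $G_1$ and $G_2$ be continuous families of polynomials of degree $e\geq 2$, and put $G=G_2\circ G_1$. For small $t>0$, there is a continuous family of anti-rational maps $f_t$ of degree $e+1$ such that
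\[
t^{-1}f_t^{\circ 3}(t\zeta)\longrightarrow 1/\overline{G(\zeta)}\qquad\text{as } t\to 0,
\]
locally uniformly on $\{G_1G\neq 0\}$. On compact subsets of this set, the points $f_t(t\zeta)$ and $f_t^{\circ 2}(t\zeta)$ are finite for small $t$.
\end{lemma}

\begin{proof}
Let $c_1,c_2$ be the leading coefficients of $G_1,G_2$, and put $G_2^*(\xi):=\overline{G_2(\bar\xi)}$. Define
\[
\Lambda:=-c_1t^{-e},\qquad \beta:=-1/(\bar c_2\bar\Lambda^e),
\]
and consider the polynomials
\[
p(z):=\frac{t^e}{c_1}\,G_1(z/t),\qquad q(z):=\frac{(z/\bar\Lambda)^e}{\bar c_2}\,G_2^*(\bar\Lambda/z).
\]
Here $p$ is monic of degree $e$, and $\deg q\leq e$. As $t\to 0$, we have $p\to z^e$ and $q\to 1$ coefficientwise. So $\mu:=p(1)/q(1)\to 1$. Let $f_t$ be the complex conjugate of
\[
\Phi(z):=1-\mu\,\frac{q(z)}{p(z)}+\frac{t\bar\beta}{z-1}.
\]
For small $t$, the map $\Phi$ has $e$ poles near $0$ (with multiplicity), a simple pole at $1$, and no others. So its degree is $e+1$.

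We follow the orbit of $z_0=t\zeta$. First, $\Phi(z_0)=\Lambda(1+o(1))/G_1(\zeta)$. So
\[
z_1:=f_t(z_0)=\bar\Lambda/\xi,\qquad\text{where } \xi\to\overline{G_1(\zeta)} .
\]
Next, $p(z_1)=z_1^e(1+o(1))$ and $q(z_1)=\xi^{-e}G_2^*(\xi)/\bar c_2$, while the last term of $\Phi(z_1)$ is $o(|\beta|)$. Hence $\Phi(z_1)=1+\beta\,(G_2^*(\xi)+o(1))$, that is,
\[
z_2:=f_t(z_1)=1+\bar\beta\,(G(\zeta)+o(1)).
\]
Finally, $1-\mu q/p$ vanishes at $1$ and has a bounded derivative near $1$. Its value at $z_2$ is therefore $O(|\beta|)=O(t^{e^2})=o(t)$. So $\Phi(z_2)=t\,(1/G(\zeta)+o(1))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The upper bounds were proved in Section~\ref{SecInner}. For $d=2$, apply Lemma~\ref{LemRings} with $k=1$ to the quadratic family of Lemma~\ref{LemFirst}.

Let $d\geq 3$. Put $e=d-1$ and $k=2e-2=2d-4$, and take $\eta$ and $\varepsilon$ from Lemma~\ref{LemRings}. Start with the family of Lemma~\ref{LemFirst}, and apply Lemma~\ref{LemStep} $e-2$ times with $P(z)=z$. This gives an admissible family whose polynomial $G_1$ has degree $e$, with $\varepsilon$-inversions of indices $1,\dots,e-1$. Now apply Lemma~\ref{LemStep} another $e-1$ times, with $P=G_1$. The resulting polynomial is
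\[
G=G_2\circ G_1,\qquad\text{where } G_2(u)=u\prod_{i=1}^{e-1}(1-\sigma_iu),
\]
and $R_{G,v}$ has $\varepsilon$-inversions of all indices $1,\dots,k$.

Conjugating by the translation by $v$, and replacing $G_1(z)$ with $G_1(z+v)$, we may assume that $v=0$. Every zero of $G_1$ is a zero of $G$. The annuli of the inversions, and their iterates before the return, are compact and avoid the zeros of $G$. So by Lemma~\ref{LemEmbed}, for small $t$ the family $f_t$ has $\varepsilon$-inversions of all indices $1,\dots,k$. The return times are multiplied by $3$, so they remain odd. The maps $f_t$ have degree $e+1=d$. By Lemma~\ref{LemRings}, one of them has at least $2d-4$ cycles of Herman rings of odd period, and by the upper bound it has exactly that many.
\end{proof}

\begin{remark}
The quadratic examples have the simple form
\[
z\mapsto v+\frac{\lambda}{\bar z\,(1-\bar z/w)},\qquad |\lambda|=1,
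\]
with $w$ large and $v$ small. Their invariant ring contains the unit circle. They realize the exceptional case of Lemma~\ref{LemExtremal}, in which the fold is itself innermost.
\end{remark}

\end{document}
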